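# Local Biorthogonal Renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In biorthogonal quantum mechanics the inner product depends on the Hamiltonian. Edvardsson, König and Stålhammar removed its dependence on the scaling of eigenvectors, but found that lattice sites still lose their meaning as positions. Here we determine when a local notion of position exists, for periodic finite-range Hamiltonians in any dimension and with arbitrary band crossings. For real spectra we prove a dichotomy: either some compatible inner product has compactly supported position states, or a moment of explicit finite order diverges for every inner product and every choice of position states. A finite algebraic test decides between the two. In the first case we construct a gauge independent local inner product, which tends to that of Edvardsson et al. as its range grows. The second case never occurs in one dimension if the time evolution is bounded, but it does occur in two. We also treat complex spectra and finite samples with a skin effect.

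## 1. Introduction

Non-Hermitian lattice Hamiltonians describe systems with gain, loss or non-reciprocal couplings. Their eigenvectors are in general not orthogonal, so a probabilistic interpretation calls for a modified inner product $\langle\alpha|G|\beta\rangle$ [1, 2]. The Hamiltonian does not fix $G$. One can select it by prescribing more observables [2], or by minimizing its distance to the identity when a minimizer exists [3]. For non-degenerate Hamiltonians with spectral projectors $P_n$, Edvardsson, König and Stålhammar [4] proposed the gauge independent choice $G=\sum_nP_n^\dagger P_n$.

Ref. [4] also showed that no choice of $G$ can in general preserve the overlaps of the site vectors when the Hamiltonian changes, and asked whether position can be given a unified meaning in some other way. Formally, one may replace the site vectors by their images under $G^{-1/2}$ [5]. These images describe positions only if they stay near their sites, so the question becomes one of locality.

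Banded metrics have been constructed for particular chains [6], and the local observables of a given metric have been analyzed [7]. Recent work treats finite-range similarity transformations [8] and geometric obstructions to Hermitianization [9]. The closest mathematical results concern hyperbolic equations, where $G$ is called a symmetrizer. Métivier [10] obtains smooth symmetrizers at generic double eigenvalues, and gives examples whose symmetrizers are bounded but never continuous, or Lipschitz but never $C^1$. To our knowledge, no criterion has been given for a lattice Hamiltonian to admit a local inner product.

In this work we give such a criterion. Our main result is that, for real spectra, sufficiently fast power-law localization in *some* inner product implies strict locality in another. We then single out a gauge independent inner product that is local whenever any is. The choice of Ref. [4] lacks this property even for two bands.

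Sec. 2 introduces position states and formulates the problems. Sec. 3 proves the criterion, constructs the inner product, and treats complex spectra, finite samples and obstructions. We discuss the results in Sec. 4 and conclude in Sec. 5.

## 2. Background and Motivation

We first define the inner products and position states under study, and then show by example that gauge independence does not ensure locality.

Operators act on $\ell^2(\mathbb Z^d)\otimes\mathbb C^N$ and have $N\times N$ blocks $A(x,y)$. An operator is *periodic* if $A(x,y)=A_{x-y}$, and its Bloch matrix is then $A(k)=\sum_vA_ve^{-ik\cdot v}$. It has *range* $\rho$ if $A_v=0$ for $|v|:=\max_j|v_j|>\rho$. The Hamiltonian $H$ is periodic, with range $r\ge1$.

### 2.1 Compatible Inner Products

A *metric* is a bounded positive operator $G$ with bounded inverse $K=G^{-1}$. It need not be periodic. The adjoint of $H$ in the inner product $(\alpha,\beta)_G=\langle\alpha|G|\beta\rangle$ is $H^\star=KH^\dagger G$.

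We call $G$ *compatible* if $H$ commutes with $H^\star$. For a diagonalizable matrix this means that different eigenspaces are orthogonal, as required in Ref. [4]. If the spectrum is real, compatibility means $H^\star=H$, that is,

$$HK=KH^\dagger .\tag{1}$$

A metric solving Eq. (1) exists exactly when $\sup_{t\in\mathbb R}\|e^{-iHt}\|<\infty$ [11].

Applied at each momentum, the prescription of Ref. [4] reads

$$G_\infty(k)=\sum_nP_n(k)^\dagger P_n(k),\tag{2}$$

where $n$ labels distinct eigenvalues. For simple eigenvalues with right eigenvectors $|R_n\rangle$, its inverse is $K_\infty=\sum_n|R_n\rangle\langle R_n|/\langle R_n|R_n\rangle$.

### 2.2 Position States

*Position states* for $G$ are vectors $w_{xa}$, with $x\in\mathbb Z^d$ and $a$ in a countable set, such that

$$\sum_xQ_x=K,\qquad Q_x=\sum_a|w_{xa}\rangle\langle w_{xa}| .\tag{3}$$

This says precisely that the probabilities $p_x=\sum_a|(w_{xa},\psi)_G|^2/(\psi,\psi)_G$ add up to one in every state. The definition covers $G$-orthonormal bases as well as generalized position measurements.

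We measure localization by the envelope and its moments,

$$\varphi(v)=\sup_x\sum_a\|w_{xa}(x+v)\|^2,\qquad \mu_s=\sum_v(1+|v|)^{2s}\varphi(v).\tag{4}$$

The states are *$s$-localized* if $\mu_s<\infty$, *exponentially localized* if $\varphi$ decays exponentially, and *compact* if $\varphi$ has finite support. For a translation invariant family, $s=1$ means finite spatial variance.

### 2.3 Gauge Independence Does Not Give Locality

Let $u=(\sin k_1,\sin k_2)^T$ and $0<|\gamma|<1$, and consider

$$H(k)=\begin{pmatrix}u_2&(1+\gamma)u_1\\(1-\gamma)u_1&-u_2\end{pmatrix}.\tag{5}$$

The on-site matrix $K=\mathrm{diag}(1+\gamma,1-\gamma)$ solves Eq. (1). In this inner product the site vectors are orthogonal.

In contrast, $K_\infty$ is a non-constant function of the direction of $u$. It equals $1$ when $u_1=0$, and $\mathrm{diag}(1+\gamma,1-\gamma)$ when $u_2=0$. Its gradient is therefore not square integrable near $k=0$. By Lemma 1 below, the metric (2) has no $1$-localized position states at all.

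This leaves two problems.

**Problem 1.** *Decide from $H$ whether some compatible metric has localized position states, and how well they can be localized.*

**Problem 2.** *Find a gauge independent inner product that attains this localization.*

## 3. Local Inner Product

Secs. 3.1–3.3 solve Problem 1 for real spectra, and Sec. 3.4 solves Problem 2 in the same setting. Secs. 3.5 and 3.6 treat complex spectra and finite samples. Sec. 3.7 shows that locality can fail.

### 3.1 The Criterion

Define

$$m=(2dr+N^2)^{2^{d+3}},\qquad s_*=m+d+1 .\tag{6}$$

These numbers do not depend on the hopping amplitudes.

**Theorem 1.** *If $H$ has real spectrum, the following are equivalent.*

*(i) Some compatible metric has $s_*$-localized position states.*

*(ii) Some compatible metric satisfies $\|G(x,y)\|\le C(1+|x-y|)^{-s_*}$.*

*(iii) For every $k_0$ there is a Hermitian matrix polynomial $T$ in $k-k_0$, of degree at most $m$, with $T(k_0)>0$ and $HT-TH^\dagger=O(|k-k_0|^{m+1})$.*

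*(iv) Some periodic compatible metric has compact position states.*

*(v) Some periodic compatible metric has finite range.*

*(vi) Some periodic compatible metric has an exponentially localized orthonormal basis of position states.*

The proof first makes the metric periodic. It then replaces approximate solutions of Eq. (1) by exact ones of finite range, and patches these together while keeping positivity.

### 3.2 Reduction to Periodic Metrics

For later use we allow a weight $\omega(x)>0$. For $\kappa\in\mathbb R^d$, write $A_\kappa=e^{-\kappa\cdot x}Ae^{\kappa\cdot x}$ for the imaginary gauge transform of $A$.

Fix constants $b\ge1$ and $0<c\le C$, a summable function $\varphi$, and a bounded periodic operator $A$. Assume that $A$ has finite range or that $b=1$. Call $(\omega,(Q_x))$ *admissible* if $\omega(0)=1$, if $\omega(y)\le b\,\omega(z)$ for nearest neighbors $y,z$, and if

$$Q_x\ge0,\quad \operatorname{tr}Q_x(y,y)\le\varphi(y-x)\omega(y),\quad c\,\omega\le K:=\sum_xQ_x\le C\omega,\quad AK=KH^\dagger .$$

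Operator inequalities are understood on finitely supported vectors.

**Lemma 1.** *If an admissible pair exists, there are $\kappa\in\mathbb R^d$ and a periodic $\tilde K$ with $c\le\tilde K\le C$ and $A_\kappa\tilde K=\tilde KH_\kappa^\dagger$. The metric $\tilde K^{-1}$ has translation invariant position states with envelope at most $\varphi$. If $b=1$ then $\kappa=0$, and if $K$ is also periodic one can take $\tilde K=K$.*

*If $\mu_s<\infty$ with $s>j+d/2$, then $\tilde K(k)$ is of class $C^j$. If $\mu_1<\infty$, then $\tilde K(k)$ has a square-integrable gradient.*

*Proof.* We use a fixed-point argument familiar from the theory of positive harmonic functions. Positivity gives

$$\|Q_x(y,z)\|^2\le\varphi(y-x)\varphi(z-x)\omega(y)\omega(z).$$

The sum defining $K(y,z)$ therefore converges uniformly over admissible pairs. Hence these pairs form a convex set that is compact under entrywise convergence.

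Translation by the first lattice vector, followed by the rescaling that restores $\omega(0)=1$, maps this set continuously into itself. By the Schauder–Tychonoff theorem it has a fixed point, which is an eigenvector of the translation with a positive eigenvalue $e^{2\kappa_1}$. The admissible eigenvectors with this eigenvalue again form a compact convex set, preserved by the other rescaled translations. After $d$ steps we have

$$\omega(x)=e^{2\kappa\cdot x},\qquad Q_{x+v}(y+v,z+v)=e^{2\kappa\cdot v}Q_x(y,z).$$

If $b=1$ and $K$ is periodic, we can hold $K$ fixed throughout.

The kernels $\tilde Q_x(y,z)=e^{-\kappa\cdot(y+z)}Q_x(y,z)$ are translates of a single trace class operator $\tilde Q_0=\sum_a|w_a\rangle\langle w_a|$. Their sum $\tilde K$ has the stated properties.

Finally, $\tilde K(k)=W(k)W(k)^\dagger$, where the columns of $W$ are the Fourier transforms of the $w_a$, and $\|W_v\|_{\rm HS}^2\le\varphi(v)$. For $s>j+d/2$, the Cauchy–Schwarz inequality gives $\sum_v|v|^j\|W_v\|_{\rm HS}<\infty$, so $\tilde K\in C^j$. For $s=1$, $\nabla W$ is square integrable and $\|W(k)\|^2_{\rm HS}=\operatorname{tr}\tilde K(k)$ is bounded, so the product rule applies. ∎

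### 3.3 From Approximate to Finite-Range Solutions

The next lemma is an effective form of the classical Artin–Rees lemma, obtained by Lazard's homogenization method [12]. It uses Dubé's bound [13]: an ideal in $\nu$ variables, generated in degree at most $D$, has a reduced Gröbner basis of degree at most $2(D^2/2+D)^{2^{\nu-1}}$ for every monomial order.

**Lemma 2.** *Let $\mathcal L(k)$ be a real matrix with $n$ rows, whose entries are trigonometric polynomials of range $r$. Put $m=(2dr+n)^{2^{d+3}}$. If a vector $T(k)$ is smooth near $k_0$ and $\mathcal LT=O(|k-k_0|^{m+1})$, there is a vector $S$ of real trigonometric polynomials with $\mathcal LS\equiv0$ and $S(k_0)=T(k_0)$.*

*Proof.* Use the coordinates $t_j=\tan((k_j-k_{0j})/2)$, and multiply $\mathcal L$ by $\prod_j(1+t_j^2)^r$. It becomes a polynomial matrix of degree at most $2dr$. Replace $T$ by its Taylor polynomial of degree $m$ in $t$.

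Encode a vector $(p_0,\dots,p_{n-1})$ as $[p]=\sum_ap_ay^az^{n-1-a}$. The encoded columns of $\mathcal L$ generate an ideal $I\subset\mathbb R[t,y,z]$ and have degree at most $D=2dr+n-1$. Let $\mathfrak m$ be the ideal generated by all the variables.

Homogenize the generators with a new variable $t_0$, and let $J$ be the ideal they then generate. Use the graded lexicographic order with $t_0$ largest. By Dubé's bound with $\nu=d+3$, $J$ has a homogeneous Gröbner basis of degree at most $(D+1)^{2^{d+3}}=m$. Setting $t_0=1$ in this basis gives polynomials $g_i\in I$.

For $0\ne f\in I$, let $\mathrm{in}(f)$ be the lexicographically largest of its monomials of lowest degree. Some power of $t_0$ times the homogenization of $f$ lies in $J$, and its leading monomial is $\mathrm{in}(f)$ times a power of $t_0$. Hence some $\mathrm{in}(g_i)$ divides $\mathrm{in}(f)$.

If $f\in\mathfrak m^{m+1}$, the quotient is a non-constant monomial. We can then cancel $\mathrm{in}(f)$ by subtracting an element of $\mathfrak mI$. The new initial monomial has higher degree, or has the same degree and is lexicographically smaller. Repeating this gives $f\in\mathfrak mI+\mathfrak m^j$ for every $j$. By Krull's intersection theorem, $qf\in\mathfrak mI$ for some polynomial $q$ with $q(0)=1$.

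Apply this to $f=[\mathcal LT]$, and keep the terms of degree $n-1$ in $(y,z)$. We obtain

$$q(t,0,0)\,\mathcal LT=\mathcal LT',\qquad T'(0)=0,$$

for a polynomial vector $T'$. Thus $q(t,0,0)T-T'$ is an exact polynomial solution with the required value at $t=0$. Dividing it by a large power of $\prod_j(1+t_j^2)$ turns it into a trigonometric polynomial. ∎

**Lemma 3.** *Let $\mathcal S$ be a real vector space of continuous Hermitian matrix functions on the Brillouin zone, closed under multiplication by real trigonometric polynomials. Put $\mathcal S(k)=\{S(k):S\in\mathcal S\}$. Every continuous $F$ with $F(k)\in\mathcal S(k)$ for all $k$ is a uniform limit of elements of $\mathcal S$. If every $\mathcal S(k)$ contains a positive definite matrix, some element of $\mathcal S$ is positive definite everywhere.*

*Proof.* Cover the zone by finitely many open sets, on each of which some $S_i\in\mathcal S$ is within $\varepsilon$ of $F$. For a subordinate partition of unity, $\sum_i\chi_iS_i$ is within $\varepsilon$ of $F$. Now approximate the $\chi_i$ uniformly by trigonometric polynomials.

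For the second claim, choose each $S_i$ positive definite on its open set, and apply the first claim to $F=\sum_i\chi_iS_i$. ∎

The last ingredient is due to Dritschel [14]. We include the short proof.

**Lemma 4.** *A periodic $K$ of finite range, with $K(k)>0$ for all $k$, is the sum of the translates of one finitely supported operator $Q_0\ge0$.*

*Proof.* For $\ell$ larger than the range, put $K^{(\ell)}_v=K_v/\prod_j(\ell-|v_j|)$ on the support of $K_v$, and zero elsewhere. Since $\ell^dK^{(\ell)}(k)\to K(k)$ uniformly, $K^{(\ell)}>0$ for large $\ell$. Let $Q_0$ be its compression to a cube with $\ell^d$ sites. Two sites differing by $v$ lie together in exactly $\prod_j(\ell-|v_j|)$ translates of the cube, so the translates of $Q_0$ sum to $K$. ∎

*Proof of Theorem 1.* Under (i), Lemma 1 with $b=1$ and $A=H$ gives a positive definite $C^m$ solution of Eq. (1). Its Taylor polynomials satisfy (iii).

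Under (ii), average the translates of $G$ over growing cubes, and take an entrywise convergent subsequence. The limit is periodic and compatible, and obeys the same bounds. Its Bloch matrix is $C^m$, and so is the inverse. This again gives (iii).

Assume (iii). The map $\mathcal L(k)Z=i(H(k)Z-ZH(k)^\dagger)$ acts on the real $N^2$-dimensional space of Hermitian matrices. Lemma 2 gives, for each $k_0$, a finite-range solution of Eq. (1) that is positive definite at $k_0$. Lemma 3 gives a finite-range solution $K$ that is positive definite everywhere. Lemma 4 then yields (iv).

The matrix $K(k)^{1/2}$ is analytic. The images of the site vectors under $K^{1/2}$ are therefore exponentially localized, and they form a $K^{-1}$-orthonormal basis. This is (vi).

Next, $K(k)^{-1}$ is a smooth positive solution of $H^\dagger G=GH$. Applying Lemmas 2 and 3 to this equation yields (v).

Finally, (iv) and (vi) each imply (i), and (v) implies (ii). ∎

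### 3.4 A Gauge Independent Choice

Suppose that $H$ satisfies the conditions of Theorem 1. We impose the requirements of Ref. [4] on probabilities and uniqueness, and add locality.

**Constraint 1.** *The metric is compatible with $H$.*

**Constraint 2.** *It is determined by $H$, and it equals $1$ if $H$ is Hermitian.*

**Constraint 3.** *It has compact position states.*

Let $\mathcal K_\rho$ be the convex set of periodic solutions of Eq. (1) that have range $\rho$ and satisfy $K(k)>0$ for all $k$. By the preceding proof it is non-empty from some smallest value $\rho_0$ onward. With $\langle\cdot\rangle$ the average over the Brillouin zone, define

$$\Phi(K)=\langle\operatorname{tr}(K-\ln K)\rangle,\qquad \Phi_\rho(K)=\Phi(K)+\frac{\langle\operatorname{tr}(K+K^{-d}/d)\rangle}{\rho+1}.\tag{7}$$

**Theorem 2.** *For $\rho\ge\rho_0$, $\Phi_\rho$ has a unique minimizer $K_\rho$ in $\mathcal K_\rho$. The metric $G_\rho=K_\rho^{-1}$ has compact position states and an exponentially localized orthonormal basis, and $G_{\rho_0}$ satisfies Constraints 1–3. Moreover, $\langle\|K_\rho-K_\infty\|\rangle\to0$ as $\rho\to\infty$.*

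*Proof.* Since $\lambda-\ln\lambda\ge\lambda/2$, a sublevel set of $\Phi_\rho$ is bounded in a finite-dimensional space. Its elements thus share a Lipschitz constant $C$. If $K(k_0)$ has lowest eigenvalue $\delta$, then

$$\langle\operatorname{tr}K^{-d}\rangle\ge\langle(\delta+C|k-k_0|)^{-d}\rangle,$$

which diverges as $\delta\to0$. Sublevel sets are therefore compact subsets of $\mathcal K_\rho$, and strict convexity gives a unique minimizer.

Both terms in $\Phi_\rho$ are minimized by $K=1$, which solves Eq. (1) when $H$ is Hermitian. No eigenvectors enter the definition. The position states are obtained as in the proof of Theorem 1.

For the limit, note that $H(k)$ is self-adjoint with respect to $G_{\rho_0}(k)$. It is thus diagonalizable with uniformly bounded projectors, and $1/N\le G_\infty\le{\rm const}$. A solution of Eq. (1) satisfies $P_nKP_{n'}^\dagger=0$ for $n\ne n'$, so $\operatorname{tr}K=\operatorname{tr}G_\infty K$. With $X=G_\infty^{1/2}KG_\infty^{1/2}$, this gives

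$$\Phi(K)-\Phi(K_\infty)=\langle\operatorname{tr}(X-1-\ln X)\rangle\ge\langle\operatorname{tr}(X^{1/2}-1)^2\rangle .\tag{8}$$

By the Cauchy–Schwarz inequality, it now suffices to show that $\Phi(K_\rho)\to\Phi(K_\infty)$.

Let $U$ be the open set of full measure on which $\mathcal L(k)$ has maximal rank. The dimension of $\ker\mathcal L(k)$ is the sum of the squared multiplicities of the eigenvalues. Eigenvalues therefore cannot split in $U$, and $K_\infty$ is continuous there. Since the rank is constant, every element of $\ker\mathcal L(k_0)$ with $k_0\in U$ extends to a smooth local solution. By Lemma 2, it is the value of a finite-range solution.

Take a continuous $0\le\chi\le1$ with compact support in $U$. Lemma 3 shows that $\chi K_\infty+(1-\chi)K_{\rho_0}$ is a uniform limit of finite-range solutions. Let $\chi$ increase to $1$ on $U$. Dominated convergence gives, for each $\varepsilon>0$, a positive definite finite-range solution $K$ with $\Phi(K)<\Phi(K_\infty)+\varepsilon$. For large $\rho$ we have $\Phi(K_\rho)\le\Phi_\rho(K_\rho)\le\Phi_\rho(K)$, and $\Phi_\rho(K)\to\Phi(K)$. ∎

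By Eq. (8), the inner product of Ref. [4] is the minimizer of $\Phi$ when locality is not required. For the model (5), $\rho_0=0$ and $K_0\propto\mathrm{diag}(1+\gamma,1-\gamma)$. The new inner product thus makes the normalized site vectors themselves an orthonormal position basis.

### 3.5 Complex Spectra and Chains

The Fuglede–Putnam theorem [15] states that a bounded map intertwining two normal operators also intertwines their adjoints. Applied to the identity map, it shows that $H^\star$ is the same for all compatible metrics. Translates of a compatible metric are compatible, so $H^\star$ is periodic. Once one compatible metric exists, compatibility is therefore the linear condition

$$H^\star K=KH^\dagger .\tag{9}$$

**Theorem 3.** *Let $H$ have arbitrary spectrum. Either condition (vi) holds, or there is a finite $s$ such that no compatible metric has $s$-localized position states. Some compatible metric has compact position states if and only if (vi) holds and $H^\star(k)$ is rational in the variables $e^{ik_j}$.*

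*Proof.* Suppose that for every $s$ some compatible metric has $s$-localized position states. Lemma 1, with $A=H^\star$ and $b=1$, gives a positive definite $C^j$ solution of Eq. (9) for every $j$. Hence $H^\star(k)=KH^\dagger K^{-1}$ is $C^\infty$.

The matrix $H^\star(k)$ is the unique $B$ that commutes with $H(k)$ and satisfies $BZ=ZH(k)^\dagger$ for some $Z>0$. By the Tarski–Seidenberg theorem, its graph is semialgebraic in the coordinates $t$. Smooth semialgebraic functions are analytic [16, Sec. 8.1]. Eq. (9) is thus a real linear system $\mathcal LK=0$ with analytic coefficients.

Let $\mathfrak m$ be the maximal ideal of the Noetherian ring of analytic germs at $k_0$. By the Artin–Rees lemma, there is a $j$ such that every element of $\operatorname{im}\mathcal L$ vanishing to order $j+1$ lies in $\mathfrak m\operatorname{im}\mathcal L$. Let $T$ be the Taylor polynomial of a positive definite $C^j$ solution. Then $\mathcal LT=\mathcal LT'$ with $T'(k_0)=0$, so $T-T'$ is a local analytic solution that is positive definite at $k_0$.

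The sheaf $\ker\mathcal L$ is coherent. By Cartan's Theorem A for real analytic manifolds [17], its stalks are generated by global sections. Some global analytic solution is therefore positive definite at $k_0$. Lemma 3 gives one that is positive definite everywhere, and its square root gives (vi).

If compact position states exist, Lemma 1 gives a $\tilde K$ of finite range. Then (vi) holds and $H^\star=\tilde KH^\dagger\tilde K^{-1}$ is rational. Conversely, suppose that (vi) holds and $H^\star=B/q$, with trigonometric polynomials $B$ and scalar $q$. Eq. (9) becomes $BK=qKH^\dagger$, and it has a smooth positive definite solution by Lemma 1. Lemmas 2–4 then give compact position states. ∎

Rationality is a true restriction. For $H=\begin{pmatrix}0&1\\p&0\end{pmatrix}$ with $p=2+e^{ik}$, the metric (2) is analytic, but $H^\star=\bar pH/\sqrt{5+4\cos k}$ is not rational. Its position states can be exponentially localized but not compact.

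**Corollary.** *Let $d=1$. If any compatible metric exists, then (vi) holds. If the spectrum is also real, some compatible metric has a compact orthonormal basis of position states.*

*Proof.* Averaging over translations gives a periodic solution $c\le K\le C$ of Eq. (9). For almost every $k$, $H(k)$ is then diagonalizable with $\|P_n(k)\|\le\sqrt{C/c}$.

Away from finitely many momenta the $P_n$ are analytic. At the remaining ones they have Puiseux expansions with finitely many negative powers, and a branching eigenvalue forces a negative power in its projector (Butler's theorem [18, Sec. II.1.5]). The bound excludes negative powers, so the $P_n$ continue analytically. Thus $G_\infty$ agrees almost everywhere with an analytic metric, which gives (vi).

For real spectrum, the proof of Theorem 1 gives a positive definite solution $K$ of finite range. The matrix Fejér–Riesz theorem [19] factors it as $K=WW^\dagger$, with $W$ square and of finite range. Since $W^\dagger K^{-1}W=1$, the images of the site vectors under $W$ form the required basis. ∎

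### 3.6 Finite Samples and the Skin Effect

With open boundaries, a metric can vary exponentially across the sample [20, 21]. To allow for this, consider cubes $\{-L,\dots,L\}^d$ with $L\to\infty$. On each cube take the following data:

- a matrix $H_L$ whose rows agree with those of $H$ beyond a fixed distance from the boundary;
- a weight $\omega_L>0$ whose ratios between neighboring sites are at most $b$;
- a solution of $H_LK_L=K_LH_L^\dagger$ with $c\,\omega_L\le K_L\le C\omega_L$;
- position states for $K_L^{-1}$, with envelope $\varphi_L$ computed from the vectors $\omega_L^{-1/2}w_{xa}$.

For periodic boundary conditions, displacements are taken modulo the period. We call the samples *uniformly $s$-localized* if $b$, $c$, $C$ and a bound on $\mu_s$ can be chosen independently of $L$.

**Theorem 4.** *If uniformly $s$-localized samples exist for some $s>0$, then some $H_\kappa$ has real spectrum and a periodic compatible metric with $s$-localized position states. Uniformly $s_*$-localized samples exist if and only if some $H_\kappa$ has real spectrum and satisfies the conditions of Theorem 1. The position states can then be chosen with uniformly bounded support.*

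*Proof.* Rescale so that $\omega_L(0)=1$. Pass to a subsequence along which $\omega_L$, $\varphi_L$ and all the $Q_x$ converge entrywise. By Fatou's lemma, the limiting envelope has finite $\mu_s$. The tails $\sum_{|v|>R}\varphi_L(v)$ are uniformly $O(R^{-2s})$, so Eq. (3) passes to the limit. Each fixed entry of $H_LK_L=K_LH_L^\dagger$ eventually involves only bulk rows. The limit is thus admissible with $A=H$, and Lemma 1 gives the first claim and the necessity in the second.

Conversely, let $K$ be a positive definite finite-range solution of Eq. (1) for $H_\kappa$. Write $(\cdot)_L$ for compression to the cube, and put $H_L'=(H_\kappa K)_L\,(K)_L^{-1}$. Then $H_L'(K)_L$ is Hermitian, and the rows of $H_L'$ agree with those of $H_\kappa$ at distance more than $r$ from the boundary.

Restrict the compact position states of Lemma 4 to the cube, and move each label $x$ outside it to the nearest site inside. Undoing the gauge transformation gives the samples, with $\omega_L=e^{2\kappa\cdot x}$. ∎

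For a single band, the condition says that some $H_\kappa$ is Hermitian. The Hatano–Nelson chain studied in Ref. [4] meets it for $|\gamma|<1$, with $e^{2\kappa}=(1-\gamma)/(1+\gamma)$. The chain with $(H_{-1},H_0,H_1,H_2)=(1,3,3,1)$ does not, because $H_{-2}=0$. This is so even though its open truncations are totally non-negative matrices and hence have real spectra [22].

### 3.7 Obstructions

The Corollary fails in two dimensions. Let $u=(\sin k_1,\sin k_2)^T$, let $\gamma\ne0$ be real, and consider

$$H(k)=\begin{pmatrix}0&u^T\\Mu&0\end{pmatrix},\qquad M=\begin{pmatrix}1&\gamma\\-\gamma&1\end{pmatrix}.\tag{10}$$

This three-band model is a lattice variant of Métivier's example without a continuous symmetrizer [10]. Its bands $0,\pm\|u\|$ are real and independent of $\gamma$. We determine its exact localization exponent.

**Theorem 5.** *For the model (10), $G_\infty$ is a compatible metric with an orthonormal basis that is $s$-localized for every $s<1$. No compatible metric has $1$-localized position states, and no boundary conditions give uniformly $1$-localized samples.*

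*Proof.* The projectors are smooth functions of the direction of $u$. Hence $G_\infty$ is a metric, and $W=G_\infty^{-1/2}$ is bounded with $\|\nabla W\|\le C/\|u\|$. It follows that

$$\|W(\cdot+h)-W\|_{L^2}^2=O\big(|h|^2\ln(1/|h|)\big).$$

For $0<s<1$ this is integrable against $|h|^{-2-2s}d^2h$ near zero. By Parseval's identity, $\sum_v|v|^{2s}\|W_v\|^2<\infty$.

Suppose that $1$-localized position states exist. Lemma 1 gives a solution $K(k)\ge c$ of Eq. (1) with square-integrable gradient. Near $k=0$, write $u=R(\cos\theta,\sin\theta)^T$, so that $\mathcal L=R\mathcal L_\theta$.

No non-zero Hermitian matrix $Z=\begin{pmatrix}a&\beta^\dagger\\\beta&\Gamma\end{pmatrix}$ is annihilated by every $\mathcal L_\theta$. Indeed, Hermiticity of $HZ$ for all $u$ requires $\Gamma=aM$. Since $M$ is not Hermitian, $a=0$ and $\Gamma=0$. It also requires $Mu\beta^\dagger$ to be Hermitian for all $u$, so $\beta=0$. Consequently,

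$$\int\|\mathcal L_\theta Z\|^2d\theta\ge c_1\|Z\|^2$$

for some $c_1>0$ and all Hermitian $Z$.

Let $Z\ge c$ be the mean of $K$ over the circle of radius $R$. For almost every small $R$, Poincaré's inequality gives

$$c_1c^2\le\int\|\mathcal L_\theta(Z-K)\|^2d\theta\le c_2\int\|\partial_\theta K\|^2d\theta .$$

Thus $\int\|\nabla K\|^2\ge{\rm const}\int_0dR/R=\infty$, a contradiction.

Finally, the non-zero bands of $H_\kappa$ satisfy $E^2=\sum_j\sin^2(k_j-i\kappa_j)$. This is real for all $k$ only if $\kappa=0$. Theorem 4 then gives the last claim. ∎

The exponent $s_*$ is large, but it cannot be replaced by a small universal number.

**Theorem 6.** *For $d\ge2$ and $r^{d-1}\ge4$, there is a Hamiltonian with real spectrum, $N=d+1$ and range $r$ that violates the conditions of Theorem 1, although a compatible metric has an $(r^{d-1}-3)$-localized orthonormal basis. For every $\nu\ge1$ there is also such a Hamiltonian with bounded range, $d,N=O(\nu)$, and a $(2^{2^\nu}-1)$-localized orthonormal basis.*

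*Proof.* Let $I=(f_1,\dots,f_l)\subset\mathbb R[t_1,\dots,t_{d-1}]$. Suppose that a polynomial $g$ satisfies

$$g=\sum_ia_if_i+g_0,\qquad g_0=O(|t|^j),\qquad g\notin I\,\mathbb C[[t]],\tag{11}$$

with real polynomials $a_i$ and $j\ge4$. Substitute $t_i=\sin k_i$, and put

$$q=\sum_{i=1}^d(1-\cos k_i),\qquad f=(f_1,\dots,f_l,q)^T,\qquad \xi=(a_1,\dots,a_l,g_0/q)^T.$$

Then $f^T\xi=g$. Since $q$ vanishes only at $k=0$, where it is comparable to $|k|^2$, we have $\xi\in C^{j-3}$. Define

$$H=\begin{pmatrix}0&f^T&g\\f&0&0\\0&0&0\end{pmatrix},\qquad W=\begin{pmatrix}1&0&0\\0&1&-\xi\\0&0&1\end{pmatrix}.$$

The matrix $W^{-1}HW$ is $H$ with $g$ replaced by zero, which is Hermitian. So $K=WW^\dagger$ solves Eq. (1), and $W$ maps the site vectors to a $(j-3)$-localized orthonormal basis.

Suppose that Eq. (1) had a smooth positive definite solution $K$. The last basis vector $e$ satisfies $H^\dagger e=0$, so $HKe=0$. The last component of $Ke$ is positive. The first row of this equation therefore puts $g$ in the ideal $(I,q)$ of $\mathbb C[[k]]$. By Weierstrass division, $\mathbb C[[k]]/(q)$ is free over $\mathbb C[[t]]$ with basis $1,k_d$. Hence $g\in I\,\mathbb C[[t]]$, contradicting Eq. (11).

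For the first family, take $f_i=t_i-t_{i+1}^r$ for $1\le i\le d-2$, and $g=t_1^r$. The quotient by $I$ is $\mathbb C[[t_{d-1}]]$, in which $g=t_{d-1}^{\,r^{d-1}}\neq0$. Thus Eq. (11) holds with $j=r^{d-1}$.

For the second family we use the ideals of Mayr and Meyer [23]. They are generated by $O(\nu)$ differences of monomials of bounded degree, in $O(\nu)$ variables. With suitable labels, $g=t_1t_2$ is congruent to $t_3t_2t_4^{2^{2^\nu}}$, and to no monomial divisible by $t_1$ other than itself.

If $g\in I\,\mathbb C[[t]]$, Krull's theorem gives $pg\in I\,\mathbb C[t]$ for a polynomial $p$ with $p(0)=1$. In any element of this ideal, the coefficients of the monomials congruent to $g$ sum to zero. So $g$ would be congruent to a proper monomial multiple of itself, which is excluded. Thus Eq. (11) holds with $j=2^{2^\nu}+2$. ∎

## 4. Discussion

Ref. [4] shows that the site vectors cannot represent the same physical states for all Hamiltonians. Theorems 1 and 2 identify when they have local substitutes. The images of the site vectors under $G_{\rho_0}^{-1/2}$ have the same overlaps for every Hamiltonian satisfying the criterion, and each stays exponentially close to its site. For the model (10), no choice of inner product gives substitutes of finite variance. This resembles the localization dichotomy for Wannier functions of Chern insulators [24]. Here, however, all bands are included, and the obstruction sits at a band crossing.

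Condition (iii) is a finite semidefinite feasibility problem at each momentum. It holds automatically wherever $H(k)$ is diagonalizable with locally constant multiplicities, because $G_\infty$ is analytic there. For bounded time evolution, only the band crossings need to be tested.

The criterion also bears on the classical realizations discussed in Ref. [4], where the site amplitudes are physical quantities. Applying Lemma 4 to the metric in (v) gives $G=\sum_xD_x$, where the $D_x\ge0$ are finitely supported translates of one another. The density $\langle\psi|D_x|\psi\rangle$ is non-negative, involves only nearby amplitudes, and has a conserved sum comparable to $\|\psi\|^2$. Conversely, any such density gives (v). Theorem 1 therefore decides whether a linear lattice system conserves a positive local energy. The model (10) has bounded time evolution but no such energy.

The results have several limits. For $d\ge2$, the compact position states we construct are overcomplete, while our orthonormal bases have exponential tails. The metrics in (iv) and (v) need not coincide. The exponent in Theorem 3 is not explicit. The converse in Theorem 4 uses adapted boundary conditions, and does not assert that a prescribed boundary keeps the spectrum real.

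## 5. Conclusion and Outlook

We have characterized the periodic finite-range Hamiltonians for which biorthogonal quantum mechanics has a local notion of position. For real spectra, power-law localization of an explicit order implies compact position states and a metric of finite range. A convex minimization then selects a gauge independent local inner product, with that of Ref. [4] as its infinite-range limit. Bounded time evolution guarantees locality in one dimension but not in two.

Theorem 6 shows that the threshold must grow with the range and, when $N$ is proportional to $d$, doubly exponentially with the dimension. Its optimal value for $d=2$ and $d=3$ remains open, as does the question of when compact orthonormal bases exist in these dimensions. Disordered and interacting Hamiltonians would need other methods, since our arguments rely on a finite Bloch matrix.
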